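# Universality of the Ising critical point in the 2-matrix model with mixed potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that any small perturbation of the formal 2-matrix model by mixed traces can be replaced, exactly and to all orders in $1/N$, by a multi-trace potential for one matrix, which remains analytic at the critical points. The topological expansion becomes a sum over graphs built from the non-mixed correlation functions. We deduce that the critical point of the Ising model on random 4-valent maps survives every weak interaction of finite range. The critical exponents are unchanged, and in each genus the asymptotic amplitude is that of the $(3,4)$ minimal model.

## 1. Introduction

In this article we extend the solution of the 2-matrix model found by Eynard and Orantin [1] to small but otherwise arbitrary mixed potentials. We use this extension to prove that the critical behaviour of the Ising model on random surfaces is universal.

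Formal matrix integrals are generating functions of discrete surfaces. Their interest for physics lies in their critical points, where large surfaces dominate. There, exponents and amplitudes are expected to depend only on a conformal field theory, and not on the rules chosen on the lattice [2]. The basic example is the Ising model on random maps. Kazakov wrote it as a 2-matrix model, and with Boulatov he found its third-order transition and its exponents [3]. The planar results were later proved and refined in [4], and the relation with the $(3,4)$ string equation is studied in [5].

These works rely on the special form of the nearest-neighbour model, in which the two matrices are coupled only through $\operatorname{Tr}XY$. For that form, [1] computed the non-mixed correlation functions in every genus, and named mixed traces and critical points among the next problems. The residue formula took its present shape in [6, 7].

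Mixed correlation functions were then computed in [8]. They give any fixed order of perturbation theory in a mixed coupling, but successive orders are more and more singular at a critical point. General potentials have been treated when all couplings are small [9], far from criticality, and some further particular potentials can be solved [10]. Once a weak interaction between second neighbours is added, we know of no earlier proof that the Ising critical point even exists. On the square lattice, the corresponding universality is a theorem obtained by renormalisation group methods [11].

We prove it here for random maps of every genus. The proof has two steps.

First, the $Y$-legs of a mixed vertex can only be attached to $X$-legs, and a pure $X$-vertex has no $Y$-leg from which to continue. Mixed vertices therefore form small clusters with monochromatic boundaries, however critical the rest of the surface is.

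Second, the resulting self-consistent spectral curve still obeys a string equation. This equation protects the degeneracies that define the Ising point, although a count of parameters would predict that they disappear.

Several tools are borrowed. Cutting a surface into clusters and solving a fixed point equation is in the spirit of the gasket decomposition [12]. The diagrammatic expansion of a multi-trace model is that of stuffed maps [13]. The irrelevance of weak multi-trace terms at a critical point is a classical physical argument [14], and singular limits of the recursion are discussed in [6].

**Outline of the article:**

- Section 2 defines the models and states the two theorems.
- Section 3 eliminates the mixed traces.
- Section 4 constructs the spectral curve, the diagrammatic rules and the string equation.
- Section 5 locates the critical point and derives the planar phase diagram.
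- Section 6 computes the asymptotics in any genus.
- Section 7 checks the formulas in the nearest-neighbour case.

## 2. Definitions and notations

### 2.1 The formal model with a mixed potential

Let $X,Y$ be $N\times N$ matrices and $\hbar=t/N$. The formal integral with weight $e^{-\operatorname{Tr}XY/\hbar}$ is Wick's rule with
$$\langle X_{ij}Y_{kl}\rangle_0=\hbar\,\delta_{il}\delta_{jk},\qquad \langle XX\rangle_0=\langle YY\rangle_0=0 .$$

A *cell* $c=(g;w_1,\dots,w_k)$ consists of an integer $g\ge0$ and $k\ge1$ words in $X,Y$, possibly empty. If it has $L$ letters in total, its *size* and *degree* are
$$|c|=L+k,\qquad d(c)=L/2+k+2g-2 .$$
A *perturbation* is a series
$$\Psi=\sum_c\psi_c\,\hbar^{2g-2}\prod_{i=1}^k\hbar\operatorname{Tr}w_i .$$
It is *$\varepsilon$-small* if $|\psi_c|\le C_g\,\varepsilon^{|c|}$ for some constants $C_g$ with $C_0=1$. It is *admissible* if all its cells have $L$ even and $d(c)\ge1$.

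Given polynomials $V_1,V_2$ without constant or linear term, we set
$$Z=\Big\langle\exp\big(\hbar^{-1}\operatorname{Tr}V_1(X)+\hbar^{-1}\operatorname{Tr}V_2(Y)+\Psi\big)\Big\rangle_0,\qquad \log Z=\sum_{g\ge0}\hbar^{2g-2}F_g(t).\tag{2.1}$$

By Euler's formula, in a connected diagram of genus $g$ and weight $t^f$, the degrees of the cells and vertices add up to $f+2g-2$. Quadratic vertices have degree zero, and their chains form geometric series. Hence, for admissible $\Psi$, each coefficient of $F_g(t)$ is rational in the two quadratic couplings and polynomial in the other ones. (We drop the Gaussian normalisation.) This defines $F_g$ for all non-degenerate quadratic couplings, and formal identities extend to these values.

We shall use the following consequence of [15]:
$$\#\{\text{rooted maps of genus } g \text{ with } e \text{ edges}\}\le C_g\,13^{e}.\tag{2.2}$$

### 2.2 Ising models of finite range

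Consider connected 4-valent maps $\mathfrak m$ of genus $g$ with $n$ vertices, with a spin $\sigma_v=\pm$ at each vertex. Fix a range $\ell\ge1$. The *ball* $\mathsf b(v)$, pointed at $v$, consists of:

- the vertices at distance at most $\ell$ from $v$, with their spins and their cyclically ordered half-edges;
- the edges having an endpoint at distance less than $\ell$ from $v$.

There are finitely many types of balls. An *interaction* is any real function $J$ of the type. We define
$$Z_{g,n}(a,h)=\sum_{\mathfrak m}\frac1{|\mathrm{Aut}\,\mathfrak m|}\sum_\sigma a^{\#\{\text{monochromatic edges}\}}\;e^{h\,\#\{v:\sigma_v=+\}}\;\exp\sum_vJ(\mathsf b(v)).\tag{2.3}$$
Then $\partial_hZ_{g,n}$ counts maps with a marked $+$ vertex. The planar free energy is
$$\mathcal F(a,h)=\limsup_{n}\tfrac1n\log Z_{0,n}.$$
The case $J=0$ is Kazakov's model, which is critical at $(a,h)=(4,0)$.

### 2.3 Results

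Write $m_k=\hbar\operatorname{Tr}X^k$, so that $m_0=t$.

**Theorem 1.** *For any $V_1,V_2,\Psi$ there are series $\Phi_g(m_0,m_1,\dots)$, independent of $V_2$, such that*
$$\boxed{\,Z=\Big\langle\exp\Big(\hbar^{-1}\operatorname{Tr}V_1(X)+\hbar^{-1}\operatorname{Tr}V_2(Y)+\sum_{g\ge0}\hbar^{2g-2}\Phi_g(m)\Big)\Big\rangle_0\,}\tag{2.4}$$
*For every $R>1$ there is $\varepsilon_0>0$, depending only on $R$ and on bounds for the degree and coefficients of $V_1$, with the following property. If $\Psi$ is $\varepsilon$-small with $\varepsilon\le\varepsilon_0$, then every $\Phi_g$ converges absolutely on the polydisc $|m_k|\le R^{k+1}$, and $\Phi_0=O(\varepsilon)$ there. If $\Psi$ is admissible and $V_1$ is even, the new perturbation is admissible.*

No smallness is required of $V_1$, $V_2$ or $t$.

Let $\omega^{(3,4)}_{g,n}$ be the forms given by the recursion (4.4) below on the curve
$$x=\zeta^3-3\zeta,\qquad y=\zeta^4-4\zeta^2+2\tag{2.5}$$
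of the $(3,4)$ minimal model. We put $\kappa_0=3$, and $\kappa_g=\lim_{\zeta\to\infty}\zeta^2\,\omega^{(3,4)}_{g,1}/d\zeta$ for $g\ge1$.

**Theorem 2.** *Fix $\ell$. There is a real neighbourhood $\mathcal N$ of $(4,0)$ such that, for every interaction $J$ with $\max|J|$ small enough, there are a real analytic function $h_*(a)$ and a point $(a_c,h_*(a_c))\in\mathcal N$ with the following properties.*

1. *At $(a_c,h_*(a_c))$ there are constants $\mu,B,C>0$ such that, for every $g\ge0$,*
$$\boxed{\ \partial_hZ_{g,n}=C\,\mu^n\,n^{\frac73(g-1)}\left(\frac{B^g\,\kappa_g}{\Gamma\big(\frac{7g-4}3\big)}+o(1)\right)\ }\tag{2.6}$$
2. *At the other points $(a,h_*(a))$ of $\mathcal N$, one has $\partial_hZ_{0,n}\sim C(a)\,\mu(a)^n\,n^{-5/2}$.*
3. *$\mathcal F$ is analytic in $\mathcal N$ outside the half-line $\{h=h_*(a),\ a\ge a_c\}$. For $a>a_c$, the derivative $\partial_h\mathcal F$ jumps across this half-line.*
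4. *Suppose that $J$ is invariant under reversal of all spins. Then $h_*\equiv0$, and $\mathcal F(a,0)$ has a third-order transition at $a_c$. The magnetisation $M=2\partial_h\mathcal F-1$ satisfies, with positive constants,*
$$M(a,0^+)\sim c\,(a-a_c)^{1/2},\qquad M(a_c,h)\sim c'\,h^{1/5},\qquad \partial_hM(a,0)\sim c''(a_c-a)^{-2},$$
*as $a\downarrow a_c$, $h\downarrow0$ and $a\uparrow a_c$ respectively.*

In the symmetric case $Z_{g,n}=\frac2n\partial_hZ_{g,n}$ at $h=0$. Thus $Z_{0,n}$ is of order $\mu^nn^{-10/3}$ at $a_c$, and of order $\mu(a)^nn^{-7/2}$ on either side. The string susceptibility $-1/3$ and the exponents $(\alpha,\beta,\gamma,\delta)=(-1,\frac12,2,5)$ of [3] are therefore universal. In (2.6), the interaction enters all genera through the same three constants.

## 3. Elimination of the mixed traces

### 3.1 Proof of Theorem 1

In Wick's rule a letter $Y$ can only be contracted with a letter $X$. Hence, for polynomials $P,Q$ in the matrix entries,
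$$\langle P(X,Y)\,Q(Y)\rangle_0=\langle\widetilde P(X)\,Q(Y)\rangle_0,$$
where $\widetilde P$ is the sum over all ways of contracting every $Y$ of $P$ with an $X$ of $P$.

Apply this to $P=\exp(\hbar^{-1}\operatorname{Tr}V_1(X)+\Psi)$ and $Q=\exp(\hbar^{-1}\operatorname{Tr}V_2(Y))$. Then $\log\widetilde P$ is the sum of the connected partial contractions in which no $Y$ is left free.

Those without a cell are single $V_1$-vertices. We call the others *clusters*. A cluster is a surface of some genus $g$ whose boundaries carry only letters $X$. By Euler's formula, its weight is a product of couplings times $\hbar^{2g-2}\prod_im_{k_i}$, where the $k_i$ are the boundary lengths. Defining $\Phi_g$ as the sum over clusters of genus $g$ gives (2.4).

The degree of a cluster is the sum of the degrees of its cells and vertices, and contractions remove letters in pairs. This proves the statement on admissibility.

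Each $V_1$-vertex of a cluster is attached to a $Y$-leg of one of its cells. So a cluster whose cells have total size $S$ contains at most $S$ such vertices. We deduce in Appendix A that, on the polydisc, the clusters of genus $g$ and size $S$ contribute at most $C'_g(C\varepsilon)^S$ in absolute value, with $C$ independent of $g$. Summing over $S\ge1$ ends the proof. ∎

### 3.2 The Ising model as a small perturbation

From now on we take
$$V_1=\frac{aX^2}2+\frac{e^hX^4}{12},\qquad V_2=\frac{aY^2}2+\frac{Y^4}{12}.$$

**Lemma 1.** *There is an admissible $\Psi$, holomorphic in $|a-4|<1$, $|h|<1$ and real for real $(a,h)$, such that*
$$F_g(t)=\sum_{n\ge1}\frac{Z_{g,n}(a,h)}{\big(3(1-a^2)^2\big)^n}\,t^{\,n+2-2g}.\tag{3.1}$$
*It is $\varepsilon$-small, uniformly in $(a,h)$, with $\varepsilon\to0$ as $\max|J|\to0$.*

*Proof.* Once the quadratic vertices are summed, the propagators are $\hbar a/(1-a^2)$ between equal letters and $\hbar/(1-a^2)$ between different ones. With $X$ for $+$ and $Y$ for $-$, this gives (3.1) for $J=0$ and $\Psi=0$.

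In general, expand $\prod_v\big(1+(e^{J(\mathsf b(v))}-1)\big)$ as a sum over sets of marked vertices. Call *polymers* the connected components of the union of the balls of the marked vertices. A polymer is a ribbon graph with spins, marks and free half-edges. Gluing its free half-edges in any way does not change the balls of its marked vertices. A marked map is therefore an unconstrained gluing of polymers and single vertices.

A polymer of genus $g$ with $n$ vertices acts as a cell of genus $g$ and degree $n$, whose words are read along its faces. Let $\Psi$ be the sum of these cells. Each is weighted by its vertices, its internal edges, its symmetry factor and its factors $e^{J}-1$.

The size of such a cell is at most $3n+2\le5n$. Its polymer has at least $n/5^\ell$ marks, since a ball has at most $5^\ell$ vertices. By (2.2) there are at most $C_gC^n$ such polymers. Thus $|\psi_c|\le C_g\big(C\max|J|^{5^{-\ell}}\big)^n$, which gives the claim. ∎

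We write $S_g(t)=\partial_hF_g(t)$.

## 4. Spectral curve and diagrammatic rules

### 4.1 The non-mixed correlation functions

Let $V$ be an even function, holomorphic in a large disc. Given two numbers $u,A$, we define
$$x(z)=z+\frac{uA}z+\frac{u^3}{3z^3},\qquad y(z)=\frac uz+[V'(x)]_{>0},\qquad W=y-V'(x),\tag{4.1}$$
$$E=A-a-u\,[V'(x)]_1,\qquad T=u-[V'(x)]_{-1}.\tag{4.2}$$
The brackets select terms or coefficients of the Laurent series on a circle $|z|=r_0$ surrounding the zeros of $x'$. The symbol $\oint$ is the integral on this circle, divided by $2\pi i$. By construction $W=T/z+O(z^{-3})$ at infinity, and the polar part of $x-V_2'(y)$ at $z=0$ is $uE/z$.

We use the following result of [1], in the form given in [6, 7]. Let $V$ be a polynomial with $aV''(0)\ne1$, and solve $E=0$, $T=t$ in power series with $u=O(t)$. In the model with potentials $V,V_2$ and $\Psi=0$, the cumulants are
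$$\langle m_{k_1}\cdots m_{k_n}\rangle_c=\sum_g\hbar^{2g-2+2n}\,W_{g,n}(k_1,\dots,k_n),\qquad W_{g,n}=\oint\!\cdots\!\oint\prod_ix(z_i)^{k_i}\,\omega_{g,n}.\tag{4.3}$$
Here $\omega_{0,1}=W\,dx$, $\ \omega_{0,2}=dz\,dz'/(z-z')^2$, and
$$\omega_{g,n+1}(z_1,\mathbf z)=\sum_{x'(\alpha)=0}\operatorname*{Res}_{z\to\alpha}\frac{\int_{\bar z}^z\omega_{0,2}(z_1,\cdot)}{2\,(y(z)-y(\bar z))\,dx(z)}\Big(\omega_{g-1,n+2}(z,\bar z,\mathbf z)+{\sum}'\omega_{g_1}(z,\mathbf z_1)\,\omega_{g_2}(\bar z,\mathbf z_2)\Big).\tag{4.4}$$
The point $\bar z$ is the other point near $\alpha$ with $x(\bar z)=x(z)$. The primed sum runs over $g_1+g_2=g$ and $\mathbf z_1\sqcup\mathbf z_2=\mathbf z$, without factors $\omega_{0,1}$. We abbreviate
$$K(k,l)=W_{0,2}(k,l)=-\oint x^k\,\partial_z[x^l]_{<0}\,dz .$$

For small $t\neq0$ the zeros of $x'$ are simple and $y'$ does not vanish at them. The series in $t$ converge by (2.2), and both sides of (4.3) are continuous in $V$. By truncation, (4.3) therefore holds for holomorphic $V$.

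### 4.2 The self-consistent curve

Let $p=(u,A,a,h)$ range over a fixed bounded domain, large enough in $u$ and $A$ to contain all the points used below. We choose three radii.

- The zeros of $x'$ lie in $|z|<r_0/2$.
- One has $|x(z)|\le r/2$ for $r_0/2\le|z|\le2r_0$. There is then $C_*$ such that $|\oint x^kW\,dx|\le C_*r^k$ whenever $|V-V_1|\le1$ on $|x|\le r$.
- We take $R=2\max(r,C_*)$.

By Theorem 1 and Cauchy's inequalities, for $|m_k|\le C_*r^k$,
$$|\partial_{k_1}\cdots\partial_{k_n}\Phi_g(m)|\le C_{g,n}\,R^{-(k_1+\dots+k_n)},\qquad C_{0,n}=O(\varepsilon).\tag{4.5}$$
Hence, for small $\varepsilon$, the equations
$$V(x)=V_1(x)+\sum_{k\ge0}\partial_k\Phi_0(m)\,x^k,\qquad m_k=\oint x^k\,W\,dx\tag{4.6}$$
define a contraction for the norm $\sup_k|m_k|r^{-k}$.

The solution is holomorphic in $p$, and $V$ is even because $\Phi_0$ is admissible. Substituting it in (4.2) gives holomorphic functions $E(p)$ and $T(p)=m_0$.

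All these functions differ by $O(\varepsilon)$ from their values at $\Psi=0$, on fixed complex domains, and so do their derivatives. We shall say that they are *close* to those values.

We identify a sequence $(f_k)$ with the function $\sum f_kx^k$, and write $\Phi''$ for the Hessian of $\Phi_0$. By (4.5), the operator $K\Phi''$ has norm $O(\varepsilon)$.

### 4.3 Diagrammatic rules

Fix $(a,h)$. The *physical branch* is the branch of $E=0$ through $(u,A)=(0,a)$. At this point $m=0$, $V''(0)=a$ and $dT/du=1-a^2$, so $t=T$ is a local coordinate. Let $m^*(t)$ and $V(t)$ be the solution of (4.6) on this branch.

In (2.4), expand each $\Phi_g$ around $m^*$. The linear term of $\Phi_0$ turns $V_1$ into $V$. In the model with potential $V$, the variables $m-m^*$ have the cumulants (4.3) with $W_{0,1}$ removed. The rearrangement is legitimate order by order in $t$, because all clusters have positive degree.

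Put $\Theta_g=\partial_h\Phi_g+\delta_{g,0}\,e^hm_4/12$. The cumulant expansion expresses $S_g$ as the sum over connected graphs, with their symmetry factors, built as follows.

- A *curve vertex* has a genus $g'$ and $n$ legs, with $(g',n)\ne(0,1)$. Its weight is $W_{g',n}(k_1,\dots,k_n)$.
- A *blob* has a genus $g'$ and $n\ge1$ legs, with $(g',n)\neq(0,1)$. Its weight is $\partial_{k_1}\cdots\partial_{k_n}\Phi_{g'}(m^*)$.
- There is one *marked blob*, of any type $(g',n)$. Its weight is the same derivative of $\Theta_{g'}$.
- Each edge joins a curve vertex to a blob, and carries an index $k$ which is summed over.
- The genera of the vertices and the number of loops add up to $g$.

Vertices of type $(0,2)$ form chains, which sum to $(1-K\Phi'')^{-1}$. Apart from these chains, there are finitely many graphs of each genus. In particular $S_0=\Theta_0(m^*)$.

Wherever the zeros of $x'$ are simple and $y'$ does not vanish at them, we have locally $|W_{g,n}|\le Cr^{k_1+\dots+k_n}$. By the maximum principle this bound also holds near $t=0$. In view of (4.5), the graph sums converge locally uniformly. They give the analytic continuation of $S_g$ along the physical branch.

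### 4.4 The string equation

Define
$$q^0_k=\oint x^k\,\frac{dz}z,\qquad q=(1-K\Phi'')^{-1}q^0,\qquad v=\Phi''q,\qquad j(z)=\frac1z+\partial_z[v(x)]_{>0}.$$
These are holomorphic in $p$. Since $v=O(\varepsilon)$, the function $j$ has no zero in $0<|z|\le r_0/2$.

**Lemma 2.** *At a point where $E=0$, let $\delta$ be a first-order variation of $(u,A)$, at fixed $(a,h)$, with $\delta E=0$. Then*
$$\delta m=q\,\delta T,\qquad\boxed{\ \delta y\,x'-y'\,\delta x=j\,\delta T\ }\tag{4.7}$$

*Proof.* Let $I=\delta y\,x'-y'\delta x$ and $\widetilde W=x-V_2'(y)$. Both $\widetilde W$ and $\delta\widetilde W$ are odd and holomorphic at $z=0$. Hence $I=\widetilde W'\delta y-\delta\widetilde W\,y'$ has at most a simple pole there.

Let $\delta V$ be the variation of the coefficients of $V$. Then also
$$I=(\delta W\,x'-W'\delta x)+\partial_z\big(\delta V(x)\big),$$
and the first bracket is $\delta T/z+O(z^{-2})$ at infinity. Comparing Laurent coefficients gives
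$$I=\frac{\delta T}z+\partial_z[\delta V(x)]_{>0},\qquad \delta W\,x'-W'\delta x=\frac{\delta T}z-\partial_z[\delta V(x)]_{<0}.$$
Integrating by parts, $\delta m_k=\oint x^k(\delta W\,x'-W'\delta x)\,dz$. Hence $\delta m=q^0\,\delta T+K\,\delta V$. Since $\delta V=\Phi''\delta m$, both formulas follow. ∎

In particular, along any branch of $E=0$,
$$\frac{dS_0}{dt}=G(p):=\nabla\Theta_0\cdot q,\tag{4.8}$$
and $G$ is holomorphic in $p$.

## 5. The critical point in the planar limit

### 5.1 The unperturbed equations

For $\Psi=0$ one finds
$$E=A(1-e^hu^2)-a(1+u),\qquad T=u-auA-e^h\Big(\frac{u^3}3+u^2A^2\Big),\qquad G=e^h\Big(\frac{u^2A^2}2+\frac{u^3}9\Big).$$
At $h=0$ we have $E=(1+u)\big(A(1-u)-a\big)$, which has a node at $(u,A)=(-1,a/2)$. On the physical branch $A=a/(1-u)$,
$$T=T_0(u)=u-\frac{u^3}3-\frac{a^2u}{(1-u)^2},\qquad T_0'(u)=\frac{(1+u)\big((1-u)^4-a^2\big)}{(1-u)^3}.\tag{5.1}$$
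Thus $T$ is stationary at the node for every $a$, and has a double critical point there for $a=4$. We now show that both coincidences persist.

### 5.2 The node

At $p_0=(-1,2,4,0)$ the unperturbed value of $\partial_hE$ is $-2$. So we may solve $E=0$ for $h$, as a function of $(u,A,a)$.

For $\Psi=0$ the solution is a product $\lambda_0\nu_0$ of two local coordinates, with $\lambda_0=1+u$. The perturbed solution is close to it. For each $a$ it therefore has a unique nearby critical point, which we call the node, with critical value $h_*(a)$.

Taylor's formula at the node writes $h-h_*(a)$ as a quadratic form in the displacement, with holomorphic coefficients close to those of $\lambda_0\nu_0$. Factoring this form gives coordinates $(\lambda,\nu)$, real on real points and close to $(\lambda_0,\nu_0)$, such that
$$h=h_*(a)+\lambda\nu .\tag{5.2}$$

**Lemma 3.** *At the node $\lambda=\nu=0$, one has $\partial_\lambda T=\partial_\nu T=0$, and $y'/x'$ is holomorphic near $z=i$.*

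*Proof.* At the node $\partial_uE=\partial_AE=0$, so Lemma 2 applies to every variation of $(u,A)$.

The function $x'$ has two zeros, counted with multiplicity, in a small disc around $i$. Let $\mathcal A$ be the two-dimensional algebra of holomorphic functions on this disc modulo $x'$. The variations $\delta x$ are the combinations of $z^{-1}$ and $z^{-3}$. A nonzero combination has at most one zero in the disc, so they span $\mathcal A$.

In $\mathcal A$, equation (4.7) reads $-y'\delta x=j\,\delta T$. So the ideal $y'\mathcal A$ is contained in the line $\mathbb Cj$. Since $j$ is invertible, this line is not an ideal. Hence $y'=0$ in $\mathcal A$, and $\delta T=0$. ∎

On the surface $E=0$ we can now write
$$t=t_*(a)-\tau(a)\lambda^2-c_1\lambda^3-c_2\nu^2+\lambda\nu\,Q(\lambda,\nu,a)+P_1(\lambda,a)+P_2(\nu,a),\tag{5.3}$$
with $P_1=O(\lambda^4)$ and $P_2=O(\nu^3)$. By Section 5.1, $\tau$ is close to $(a^2-16)/16$. For $a$ near $4$, the quantities $c_1$, $c_2$ and $\partial_\lambda G$ are near $4/3$, $1$ and $-5/3$.

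### 5.3 The critical temperature

For $u\ne0$, the zeros of $x'$ collide exactly when $A^2+4u=0$. At the unperturbed node this condition is $a^2/4-4=0$, with a simple root at $a=4$. We define $a_c$ as the nearby root of $A^2+4u$ at the perturbed node.

Take $a=a_c$ and $h=h_*(a_c)$. Parametrise the branch $\nu=0$ by $s=u-u_c$, where $u_c$ is the value of $u$ at the node, and denote $d/ds$ by a dot. At $s=0$, the function $x'$ has double zeros $\pm z_0$, with $z_0$ purely imaginary and near $i$. By Lemma 3, $\rho=y'/x'$ is holomorphic near $z_0$.

At $s=0$ the unperturbed values are
$$x'=\frac{(z^2+1)^2}{z^4},\qquad\rho=z^2,\qquad\dot x=\frac{z^2+1}{z^3},\qquad j=\frac1z .\tag{5.4}$$

**Lemma 4.** *At $s=0$ one has $\dot y=\rho\,\dot x$, $\ \dot x(z_0)=0$ and $\dot T=\ddot T=0$. In particular $\tau(a_c)=0$.*

*Proof.* Lemma 3 gives $\dot T=0$, and then (4.7) gives $\dot y=\rho\dot x$. Differentiating (4.7) once in $s$, we get at $s=0$
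$$-\rho'\dot x^2+(\ddot y-\rho\,\ddot x)\,x'=j\,\ddot T .$$
Since $x'$ has a double zero at $z_0$, it follows that $\rho'\dot x^2/j=-\ddot T+O((z-z_0)^2)$. The vanishing of the derivative at $z_0$ reads
$$\dot x\,\Big(2\dot x'\,\frac{\rho'}j+\dot x\,\Big(\frac{\rho'}j\Big)'\Big)=0 .$$
By (5.4) the second factor is close to a nonzero number. So $\dot x(z_0)=0$, and hence $\ddot T=0$. ∎

Note that $\tau$ is increasing, with a simple zero at $a_c$.

### 5.4 The phase diagram

We prove parts 3 and 4 of Theorem 2. Let $t_c$ be the radius of convergence of $S_0$. Reversing one spin changes a weight by a bounded factor, so $cZ_{0,n}\le\partial_hZ_{0,n}\le nZ_{0,n}$. Therefore
$$\mathcal F=\log\big(3(1-a^2)^2/t_c\big).$$
By Pringsheim's theorem, $t_c$ is the first singularity of $S_0$ on the positive axis.

Fix a small $\lambda_1>0$, and then take $\mathcal N$ and $\varepsilon$ small. Put $\eta=h-h_*(a)$. By (5.1), the real physical branch runs from $u=0$ to $\lambda=\lambda_1$ without singularity, with $t$ increasing. It then follows the curve $\lambda\nu=\eta$, with $\lambda>0$ decreasing.

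The vector field $D=\lambda\partial_\lambda-\nu\partial_\nu$ is tangent to this curve. By (5.3),
$$Dt=-2\tau\lambda^2-3c_1\lambda^3+2c_2\nu^2+\dots,\qquad D^2t-2Dt=-3c_1\lambda^3-8c_2\nu^2+\dots\tag{5.5}$$
The omitted terms are $O\big((\lambda^{1/2}+|\nu|)(\lambda^3+\nu^2)\big)$, because $2\lambda^2|\nu|\le\lambda^{1/2}(\lambda^3+\nu^2)$.

Thus $D^2t<0$ at every zero of $Dt$ with $\lambda>0$, and there is at most one such zero. We have $Dt<0$ at $\lambda=\lambda_1$, and there are three cases.

- If $\eta\ne0$, then $Dt>0$ where $|\nu|=\lambda_1$, so the zero exists.
- If $\eta=0$ and $\tau<0$, the zero is at $\lambda\sim2|\tau|/(3c_1)$.
- If $\eta=0$ and $\tau\ge0$, there is no zero, and $t$ increases up to $t_*(a)$ at $\lambda=0$.

At a zero of $Dt$ we have $\nu^2/\lambda^2=O(|\tau|+\lambda)$, which is small. Hence $DG=\lambda\partial_\lambda G-\nu\partial_\nu G\ne0$, and by (4.8) $dS_0/dt$ has a square-root singularity there. In the third case $S_0$ is singular as well, since $\partial_\lambda G\ne0$.

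So $t_c$ is the maximum of $t$ along the branch. In the first two cases this maximum is non-degenerate, hence analytic in $(a,h)$, and
$$\partial_ht_c=\lambda^{-1}\partial_\nu t=Q(0,0,a)-2c_2\,\frac\nu\lambda+O(\lambda+|\nu|).\tag{5.6}$$

Let $\tau>0$ and $\eta\to0^\pm$. Then (5.5) gives $\lambda\to0$ and $\nu/\lambda\to\pm\sqrt{\tau/c_2}$. So $\partial_h\mathcal F$ jumps by $4\sqrt{c_2\tau}/t_*$. This proves part 3.

If $J$ is symmetric, then $\mathcal F(a,h)-h/2$ is even in $h$. For $a>a_c$ it has a single singular point near $h=0$, so $h_*(a)=0$. By analyticity $h_*\equiv0$. The four exponents are now obtained as follows.

- At $h=0$ we have $t_c=t_*(a)$ for $\tau\ge0$. For $\tau<0$, $t_c$ is analytic and equals $t_*(a)+\frac{4}{27c_1^2}|\tau|^3(1+O(\tau))$. The transition is of third order.
- Since $M$ is odd in $h$, we have $M(a,0^+)=4\sqrt{c_2\tau}/t_*$ for $\tau>0$.
- At $\tau=0$, (5.5) gives $2c_2\nu^2\sim3c_1\lambda^3$. So $\lambda\sim c\,h^{2/5}$ and $\nu/\lambda\sim c'h^{1/5}$, and (5.6) gives the critical isotherm.
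- For $\tau<0$ and $h=0$, regard $t$ as a function of $(\lambda,\eta)$. At the maximum,
$$\partial_h^2t_c=t_{\eta\eta}-t_{\eta\lambda}^2/t_{\lambda\lambda}=-2c_2/\lambda^2+O(1/|\tau|),$$
with $\lambda\sim2|\tau|/(3c_1)$. This gives the susceptibility. ∎

## 6. Asymptotics in any genus

### 6.1 Analytic continuation

For $a=4$, the finite critical values of $T_0$ are $10/3$ (at the double critical point $u=-1$), $-18$ and $(26\pm32i)/3$. Let $\Omega$ be the component of $\{|T_0|<5\}$ containing the segment $[-1,0]$. Its closure is compact and avoids $u=1$. The map $T_0:\Omega\to\{|t|<5\}$ has degree 3 and is ramified only at $-1$.

Take $(a,h_*(a))\in\mathcal N$. Near the node, the branch $\nu=0$ is a graph over $u$. Elsewhere on $\overline\Omega$, the derivative $\partial_AE$ is near $1-u^2\neq0$. So the physical branch is a holomorphic graph $A(u)$ over $\overline\Omega$, on which $T$ is near $T_0$.

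By Rouché's theorem, $T$ takes each value in $|t|<4$ three times in $\Omega$, and has two critical points there. By (5.3) these are real, and the larger one has critical value $t_c$. The physical sheet is regular along $[0,t_c)$, so it is not ramified over the other critical value. Therefore $u(t)$ is holomorphic in the slit disc
$$\Delta=\{|t|<4\}\setminus[t_c,4).$$

For $a\neq a_c$, $dS_0/dt=G$ has a square-root singularity at $t_c$. The transfer theorem [16, Chapter VI] then gives part 2 of Theorem 2.

From now on $a=a_c$. In the unperturbed model, the zeros of $A^2+4u$ on the physical branch are the simple zero $u=-1$ and $u=(3\pm i\sqrt7)/2$. At the last two $|T_0|>15$. So $u_c$ is the only zero of $A^2+4u$ in $\Omega$.

By (4.7), a common zero of $x'$ and $y'$ forces $\dot T=0$, and by Lemma 4 this happens only at $u_c$. Thus the rules of Section 4.3 apply on $\Omega\setminus\{u_c\}$, and every $S_g$ is holomorphic in $\Delta$.

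### 6.2 The limit curve

With all derivatives taken at $z=z_0$ and $s=0$, put
$$x_3=x''',\qquad b=-\frac{2\dot x'}{x_3},\qquad\Lambda=\frac{\rho'\,x_3^2}{48},\qquad\beta^2=bs .$$
Give weight 1 to $\xi=z-z_0$ and to $\beta$. The relations $y'=\rho x'$, $\dot y=\rho\dot x$ and $\dot x(z_0)=0$ imply
$$x=\text{const}+\frac{x_3}6\,(\xi^3-3\beta^2\xi)+(\text{weight}\ge4),$$
$$y-\rho(z_0)\,x=\text{const}+\frac{\rho'x_3}8\,(\xi^4-4\beta^2\xi^2+c\,\beta^4)+(\text{weight}\ge5),$$
for some constant $c$.

The weight 4 part of the left side of (4.7) is then $b\Lambda\big((6c-12)\beta^2\xi^2-6c\beta^4\big)$. That of the right side is independent of $\xi$, since $\dot T=O(s^2)$. So $c=2$, and
$$j(z_0)\,\dot T=-12\,b\,\Lambda\,\beta^4\,(1+O(s)),\qquad t_c-t=\frac{4\Lambda\beta^6}{j(z_0)}\,(1+O(s)).\tag{6.1}$$

In the variable $\zeta=\xi/\beta$, the rescaled curve depends holomorphically on $\beta$, and reduces to (2.5) at $\beta=0$. The same happens at $-z_0$, by the symmetry $z\to-z$.

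**Lemma 5.** *For $2g-2+n>0$, as $\beta\to0$,*
$$|W_{g,n}(k_1,\dots,k_n)|\le C\,|\beta|^{14(1-g)-6n}\,r^{k_1+\dots+k_n}.$$
*Moreover, uniformly on $|z|=r_0$,*
$$\omega_{g,1}=(\Lambda\beta^7)^{1-2g}\,\beta\left(\frac{\kappa_g\,dz}{(z-z_0)^2}-\frac{\kappa_g\,dz}{(z+z_0)^2}+O(\beta)\right).$$

*Proof.* The four zeros $\alpha$ of $x'$ form two pairs, near $z_0$ and near $-z_0$. For $k\ge2$ put $e_{\alpha,k}=\beta^{k-1}dz/(z-\alpha)^k$.

In the rescaled coordinate of its own pair, $e_{\alpha,k}$ equals $\pm d\zeta/(\zeta-\zeta_\alpha)^k$. In that of the other pair it is holomorphic and $O(\beta^k)$. Similarly, $\omega_{0,2}$ is unchanged by the rescaling within a pair, and is $O(\beta^2)$ between the two pairs.

Subtracting $\rho(z_0)x$ from $y$ does not change (4.4). So the denominator in (4.4) is $\Lambda\beta^7$ times that of the rescaled curve. The limit curve (2.5) has simple branch points $\zeta=\pm1$, at which $dy\neq0$.

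By induction on $2g-2+n$, the form $(\Lambda\beta^7)^{2g-2+n}\omega_{g,n}$ is a finite combination of products of the $e_{\alpha,k}$, with coefficients holomorphic at $\beta=0$. At $\beta=0$ the recursion for these coefficients splits into two copies of the recursion on (2.5).

On $|z|=r_0$ we have $e_{\alpha,k}=O(\beta^{k-1})$, which gives the bound. For $n=1$ the terms $k=2$ dominate. Within one pair, their coefficients add up to $\kappa_g$ at $\beta=0$, and the other pair is obtained by $z\to-z$. ∎

### 6.3 Power counting

Consider a graph of genus $g\ge1$. Delete its curve vertices of type other than $(0,2)$. Each remaining component is holomorphic at $s=0$. Let component $i$ have genus $g_i$, loops included, and let $\ell_i$ be its number of edges towards the deleted vertices.

By Lemma 5 and Euler's formula, the graph is $O(\beta^e)$ with
$$e=\sum_{v\ \text{deleted}}\big(14(1-g_v)-6n_v\big)=14(1-g)+\sum_i\,(14g_i+8\ell_i-14).$$

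An unmarked component has $\ell_i\ge1$. It cannot have $(g_i,\ell_i)=(0,1)$, since it would then be a tree containing a vertex of type $(0,1)$. So it contributes at least $2$ to the sum.

If the marked component has $\ell_i=0$, it is the whole graph and $e=0$. Otherwise it contributes at least $-6$, with equality only for $(g_i,\ell_i)=(0,1)$.

Hence $e\ge8-14g$, with equality only when a single vertex $W_{g,1}$ is joined to the marked blob by a chain. The sum of these chains is the even function
$$f=(1-\Phi''K)^{-1}\nabla\Theta_0 .$$
Put $j_f=\partial_z[f(x)]_{>0}$, and evaluate it at $s=0$. Lemma 5 gives
$$S_g=2\,j_f(z_0)\,\Lambda\beta^8\,(\Lambda^2\beta^{14})^{-g}\,\big(\kappa_g+O(\beta)\big).\tag{6.2}$$
We show in Appendix B that (6.2) also holds for $g=0$, with $\kappa_0=3$, after subtracting an affine function of $t$.

### 6.4 End of the proof of Theorem 2

By parity and reality, $b$ is real, while $\Lambda$, $j(z_0)$ and $j_f(z_0)$ are purely imaginary. These four numbers are close to their unperturbed values
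$$b=-\tfrac12,\qquad\Lambda=\tfrac{8i}3,\qquad j(z_0)=-i,\qquad j_f(z_0)=-\tfrac{5i}3 .\tag{6.3}$$
Put $\theta=1-t/t_c$. By (6.1) and (6.3), there are $C_1,B_1>0$ such that
$$2j_f(z_0)\Lambda\beta^8\sim C_1\theta^{4/3},\qquad\Lambda^2\beta^{14}\sim B_1\theta^{7/3}.$$
So in $\Delta$, and up to an affine term when $g=0$,
$$S_g=C_1B_1^{-g}\,\theta^{(4-7g)/3}\,\big(\kappa_g+O(\theta^{1/6})\big).$$
The transfer theorem and (3.1) give (2.6), with
$$\mu=3(1-a_c^2)^2/t_c,\qquad B=t_c^2/B_1,\qquad C=C_1/t_c^2 .$$
This proves part 1. ∎

**Remark.** The proof of part 1 uses only that $\Psi$ is admissible, real, holomorphic in $(a,h)$ and small. So the same asymptotics hold for the coefficients of $\partial_hF_g$ when one adds to the action any small real even polynomial in $X,Y$ with terms of degree at least 4, such as a multiple of $\operatorname{Tr}XYXY$.

## 7. The nearest-neighbour case

For $J=0$ the constants can be computed, which checks the formulas. We have $a_c=4$, $t_c=10/3$ and $\mu=405/2$. Section 5.4 gives
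$$M(a,0^+)\sim\tfrac3{10}\sqrt{a^2-16},$$
in agreement with the solution of [3].

To compute $\kappa_1$, put $\zeta=2\cos(\frac\pi3+\phi)$ in (2.5). The local involution at $\zeta=1$ is $\phi\to-\phi$. The two branch points contribute equally to (4.4), and
$$\kappa_1=2\operatorname*{Res}_{\phi=0}\frac{d\phi}{144\,\sin^2\phi\,\sin4\phi}=\frac1{96}.$$
With (6.1)–(6.3) we get $S_1\sim1/(24\,\theta)$, and hence $F_1\sim-\frac1{12}\log\theta$. This is the torus amplitude $-\frac1{24}\log\theta$ of the $(3,4)$ model [2], counted once for each of the points $\pm z_0$.

## 8. Conclusion

The non-mixed correlation functions of [1] suffice to solve the 2-matrix model with any small mixed perturbation, in every genus and up to the critical point. It follows that the Ising critical behaviour on random surfaces does not depend on the solvability of the nearest-neighbour model.

The result has three limits. The interaction $J$ must be small. The statements concern partition functions, not the metric geometry of the maps. Finally, we have shown that all the amplitudes $\kappa_g$ are independent of $J$, but we have checked that they are nonzero only for $g\le1$.

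Theorem 1 holds for potentials of any degree. It should therefore also give access to the stability of the other $(p,q)$ critical points, which we have not examined.

## Appendix A. Counting clusters

Let $d_1=\deg V_1$, and consider a cluster of genus $g$ whose cells have total size $S$. It has at most $S$ vertices of $V_1$.

We encode it by an ordinary map. Each trace becomes a vertex, and each free leg ends at a leaf. For each cell with $k$ traces we add a new vertex, joined by $k$ edges to the initial corners of these traces, in their given order. The resulting map is connected and has at most $(1+d_1)S$ edges.

Adding such a star creates one vertex and $k$ edges, and lowers the number of faces by at most $k-1$. So the map has genus at most $g$.

The cluster is recovered from the map and the following data:

- the type of each vertex and the letter on each half-edge;
- one initial half-edge at each star and at each $V_1$-vertex;
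- the genera of the cells.

The first two items give at most $C^S$ choices, and the last one at most $(S+1)^g$. By (2.2), there are at most $C_g'C^S$ clusters, with $C$ independent of $g$.

The couplings of a cluster contribute at most $C'_g(C\varepsilon)^S$, since at most $g$ cells have positive genus. Its number of boundaries and its total boundary length are each at most $(1+d_1)S$. On the polydisc, its monomial in the $m_k$ is therefore at most $R^{2(1+d_1)S}$. Symmetry factors are at most 1. Multiplying these bounds gives the estimate used in Section 3.1.

## Appendix B. The planar amplitude

We compute $\dot G$ at $s=0$. There $\dot m=q\dot T=0$, so $\nabla\Theta_0$ and $\Phi''$ are stationary. From (4.8) and the symmetry of $K$ and $\Phi''$,
$$\dot G=f\cdot(\dot q^0+\dot Kv).$$

Let $\mathsf f=f(x(z))$ and $\mathsf v=v(x(z))$, and denote their positive and negative parts by the subscripts $\pm$. Then
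$$f\cdot(q^0+Kv)=\oint\mathsf f\,\big(1/z-\mathsf v_-'\big)\,dz .$$

By Lemma 4, $\dot x=\chi\,x'$ with $\chi=-2bz/(z^2-z_0^2)$. At fixed $f$ and $v$ we therefore have $\dot{\mathsf f}=\chi\mathsf f'$ and $\dot{\mathsf v}=\chi\mathsf v'$. After an integration by parts,
$$\dot G=\oint\chi\,\big(\mathsf f'\,(1/z-\mathsf v'_-)+\mathsf f_+'\,\mathsf v'\big)\,dz=\oint\chi\,\mathsf f_+'\,(1/z+\mathsf v_+')\,dz+\oint\chi\,\mathsf f_-'\,(1/z-\mathsf v_-')\,dz .$$
The last integrand is holomorphic outside the circle and decays like $z^{-4}$, so its integral vanishes. The previous one is $\chi\,j_f\,j$, whose only poles inside the circle are $\pm z_0$. Hence
$$\dot G=-2b\,j_f(z_0)\,j(z_0).$$

Integrating $\dot S_0=G\,\dot T$ with (6.1) gives
$$S_0=S_0(t_c)+G|_{s=0}\,(t-t_c)+6\,j_f(z_0)\,\Lambda\,\beta^8+O(\beta^{10}).$$
This is (6.2) with $\kappa_0=3$.

## References

[1] B. Eynard, N. Orantin, *Topological expansion of the 2-matrix model correlation functions: diagrammatic rules for a residue formula*, JHEP 12 (2005) 034, math-ph/0504058.

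[2] V. Knizhnik, A. Polyakov, A. Zamolodchikov, *Fractal structure of 2D quantum gravity*, Mod. Phys. Lett. A 3 (1988); P. Di Francesco, P. Ginsparg, J. Zinn-Justin, *2D gravity and random matrices*, Phys. Rep. 254 (1995).

[3] V. Kazakov, *Ising model on a dynamical planar random lattice: exact solution*, Phys. Lett. A 119 (1986); D. Boulatov, V. Kazakov, *The Ising model on a random planar lattice: the structure of the phase transition and the exact critical exponents*, Phys. Lett. B 186 (1987).

[4] M. Bousquet-Mélou, G. Schaeffer, *The degree distribution in bipartite planar maps: applications to the Ising model*, math/0211070; M. Albenque, L. Ménard, G. Schaeffer, *Local convergence of large random triangulations coupled with an Ising model*, Trans. Amer. Math. Soc. 374 (2021); L. Chen, J. Turunen, *Ising model on random triangulations of the disk: phase transition*, Comm. Math. Phys. 397 (2023).

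[5] M. Duits, N. Hayford, S.-Y. Lee, *The Ising model coupled to 2D gravity*, a series of articles.

[6] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007).

[7] L. Chekhov, B. Eynard, N. Orantin, *Free energy topological expansion for the 2-matrix model*, JHEP 12 (2006) 053; B. Eynard, *Counting Surfaces*, Birkhäuser (2016), Chapter 8.

[8] B. Eynard, N. Orantin, *Mixed correlation functions in the 2-matrix model, and the Bethe ansatz*, JHEP 08 (2005) 028; *Topological expansion and boundary conditions*, JHEP 06 (2008) 037.

[9] A. Guionnet, É. Maurel-Segala, *Combinatorial aspects of matrix models*, ALEA 1 (2006); A. Figalli, A. Guionnet, *Universality in several-matrix models via approximate transport maps*, arXiv:1407.2759.

[10] A. Kulanthaivelu, *Loop equations for multi-matrix models*, arXiv:2609.25095.

[11] T. Spencer, *A mathematical approach to universality in two dimensions*, Physica A 279 (2000); A. Giuliani, R. Greenblatt, V. Mastropietro, *The scaling limit of the energy correlations in non-integrable Ising models*, J. Math. Phys. 53 (2012).

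[12] G. Borot, J. Bouttier, E. Guitter, *A recursive approach to the O(n) model on random maps via nested loops*, J. Phys. A 45 (2012).

[13] G. Borot, *Formal multidimensional integrals, stuffed maps, and topological recursion*, Ann. Inst. Henri Poincaré D 1 (2014); G. Borot, S. Shadrin, *Blobbed topological recursion: properties and applications*, Math. Proc. Cambridge Philos. Soc. 162 (2017).

[14] S. Das, A. Dhar, A. Sengupta, S. Wadia, *New critical behavior in d = 0 large-N matrix models*, Mod. Phys. Lett. A 5 (1990); I. Klebanov, A. Hashimoto, *Non-perturbative solution of matrix models modified by trace-squared terms*, Nucl. Phys. B 434 (1995).

[15] E. Bender, E. R. Canfield, *The asymptotic number of rooted maps on a surface*, J. Combin. Theory Ser. A 43 (1986).

[16] P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press (2009).
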